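\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}

\title{On smooth coverings of small degree \\ of simple abelian varieties}
\author{Claude}
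\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Tschirnhausen bundle of a smooth covering of degree $d$ of a simple abelian variety is an iterated extension of semihomogeneous bundles, as soon as the dimension exceeds an explicit bound of order $d(\log d)^2$. If the Picard number is one, it is a direct sum of such bundles. Their slopes are those of a weighted complete intersection, and the canonical bundle of the covering comes from the base.
\end{abstract}

\section{Introduction} \label{sec.intro}

Hartshorne's conjecture \cite{Har74} predicts that a smooth projective variety of small codimension is a complete intersection. It has a counterpart for branched coverings, in which the degree plays the role of the codimension. Let $f \colon X \to Y$ be a finite morphism of degree $d$ between smooth projective $n$-folds, and write $f_*\oo_X=\oo_Y \oplus \EE$. When $n$ is small, the \emph{Tschirnhausen bundle} $\EE$ can be very complicated: for $d=3$ and $n \leq 3$ every rank $2$ bundle occurs, up to a twist. When $n$ is large with respect to $d$, one expects $\EE$ to be as simple as the geometry of $Y$ allows.

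The model results concern $Y=\mathbb{P}^n$. Gaffney and Lazarsfeld \cite{GL80} proved that $f$ has a point of total ramification if $n \geq d-1$. Lazarsfeld \cite{La80} showed that $\EE^{\vee}$ is ample and deduced a theorem of Barth type. For $d=3$ and $n \geq 4$ the bundle $\EE$ splits and $X$ is a hypersurface in a line bundle, see \cite{La80} and \cite{Fu88}.

Now let $Y=A$ be a simple abelian variety, and assume that $f$ is \emph{genuinely ramified}, i.e., that it factors through no non-trivial isogeny. The topological half of this picture was established by Debarre \cite{De95}, \cite{De06}. In particular, $\EE^{\vee}$ is ample, and $X$ and $A$ have the same complex cohomology in degrees at most $n-d+1$. To our knowledge, the other half, namely the structure of $\EE$ for $n \gg d$, has remained open. We do not know of a formal conjecture in print. The expected answer cannot be a sum of line bundles, because Mukai's semihomogeneous bundles do occur in every dimension, see Example \ref{ex.weil}.

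In this article we prove that semihomogeneous bundles are the only building blocks. Set
\begin{equation*}
c=\lfloor \log_2 d \rfloor, \qquad N(d)=(c+1)\big(c(d-1)+3\big).
\end{equation*}
Our first result is the following, see Theorem \ref{teo.main}.

\begin{theoA}
Let $A$ be a simple abelian variety of dimension $n$, and let $f \colon X \to A$ be a genuinely ramified covering of degree $d \geq 2$, with $X$ smooth. If $n \geq N(d)$, then $\EE^{\vee}$ has a filtration by subbundles whose quotients $G_1, \ldots, G_s$ are semihomogeneous. If moreover $A$ carries no line bundle of index one, for instance if its Picard number is one, then $\EE^{\vee}=G_1 \oplus \cdots \oplus G_s$ and all the $G_i$ are ample.
\end{theoA}

Thus, after an isogeny, $\EE$ becomes an iterated extension of line bundles. Our second result describes their classes, see Theorem \ref{teo.inv}. Let $r_i$ be the rank of $G_i$ and $w_i=c_1(G_i)/r_i$ its slope. We write $t^w$ for the element of the group ring of $\NS(A)_{\QQ}$ corresponding to $w$.

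\begin{theoB}
In the situation of Theorem A, the following holds.
\begin{itemize}
\item[$\boldsymbol{(i)}$] There are an integer $e \leq \log_2 d$ and non-zero classes $a_1, \ldots, a_e, b_1, \ldots, b_e \in \NS(A)_{\QQ}$ such that
\begin{equation*}
1+\sum_{i=1}^s r_i \, t^{w_i}=\prod_{j=1}^e \frac{1-t^{b_j}}{1-t^{a_j}}.
\end{equation*}
\item[$\boldsymbol{(ii)}$] $\omega_X \cong f^*K$, where $K$ is a line bundle on $A$ of class $\sum b_j-\sum a_j$.
\item[$\boldsymbol{(iii)}$] If $df$ has corank at most one everywhere, which is automatic for $d \leq 3$, then $X$ is a hypersurface
$z^d+s_2z^{d-2}+\cdots+s_d=0$ in the total space of an ample line bundle $L$, with $s_k \in H^0(A, \, L^k)$.
\end{itemize}
\end{theoB}

The formulae in $(i)$ and $(ii)$ are those of a weighted complete intersection, see Example \ref{ex.wci}. Part $(iii)$ contains the abelian analogue of the theorem of Lazarsfeld and Fujita on triple covers.

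The proof starts from the locus $Z \subset A$ over which the fibre of $f$ has the largest automorphism group. This locus is closed, its codimension is bounded in terms of $d$, and $\EE|_Z$ has solvable structure group. Most of the work lies in transporting the resulting filtration from $Z$, which may be very singular, to the whole of $A$. This is achieved by a splitting criterion of independent interest, Theorem \ref{teo.crit}. When the Picard number is greater than one, the classes involved may be neither positive nor negative, and we control them by means of the Fourier--Mukai transform.

Our results leave some questions open.
\begin{itemize}
\item What is the optimal bound? We do not expect $N(d)$ to be sharp.
\item Does the filtration split also when $A$ has line bundles of index one?
\item Is $X$ always, after an isogeny, a global complete intersection in a bundle of affine spaces of relative dimension $e$? We prove this only for $e=1$.
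\end{itemize}

The paper is organized as follows. Section \ref{sec.prel} collects the results we quote and some facts on finite algebras. In Section \ref{sec.sub} we prove a Lefschetz theorem and a vanishing theorem for subvarieties of small codimension. Section \ref{sec.crit} is devoted to the splitting criterion. Theorems A and B are proven in Sections \ref{sec.main} and \ref{sec.inv}, respectively.

\bigskip

\textbf{Notation and conventions.} We work over $\CC$. Throughout, $A$ is a simple abelian variety of dimension $n$, and $\wA$ is its dual. A \emph{covering} is a finite surjective morphism $f \colon X \to A$ with $X$ smooth and connected; it is genuinely ramified if and only if $\pi_1(X) \to \pi_1(A)$ is surjective. We set $\FF=\EE^{\vee}$, so that $f_*\omega_X=\oo_A \oplus \FF$.

We regard a class $\nu \in \NS(A)_{\QQ}$ as a Hermitian form on the tangent space of $A$. As $A$ is simple, $\nu$ is non-degenerate if it is non-zero. Its \emph{index} $i(\nu)$ is the number of negative eigenvalues. A line bundle of class $\nu \neq 0$ has cohomology only in degree $i(\nu)$. We identify the rational cohomology rings of isogenous abelian varieties by pull-back; this preserves indices.

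\section{Preliminaries} \label{sec.prel}

\subsection{Coverings and semihomogeneous bundles}

A vector bundle $G$ on $A$ is \emph{semihomogeneous} if each of its translates is isomorphic to $G \otimes P$ for some $P \in \wA$. By \cite[Sections 4--7]{Mu78}, this happens if and only if the pull-back of $G$ under some isogeny is an iterated extension of line bundles all having the same class. This class is the slope $c_1(G)/\mathrm{rank}\, G$.

We shall use the following three theorems.

\begin{theo} \emph{\cite[Theorem 1.1]{De06}} \label{teo.debarre}
If $f \colon X \to A$ is a genuinely ramified covering, then $\FF$ is ample.
\end{theo}

\begin{theo} \emph{\cite[Theorem 2]{Si92}} \label{teo.simpson}
Let $H$ be an ample class and let $G$ be a reflexive, slope $H$-semistable sheaf on $A$ with $c_1(G)=0$ and $\ch_2(G)H^{n-2}=0$. Then $G$ is an iterated extension of unitary flat bundles, hence of line bundles in $\wA$.
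\end{theo}

\begin{theo} \emph{\cite[Theorem 13]{Ka81}} \label{teo.kawamata}
Let $g \colon Y \to A$ be surjective and generically finite, with $Y$ smooth and projective. Then either $Y$ is of general type, or $g$ is birationally equivalent to an \'etale covering of $A$.
\end{theo}

We also recall that two subvarieties of $A$ meet if their dimensions add up to at least $n$, see \cite{De95}.

\begin{exam} \label{ex.wci}
Let $\CC[x_1, \ldots, x_e]/(g_1, \ldots, g_e)$ be a finite dimensional algebra, where $x_j$ has weight $\alpha_j>0$ and $g_j$ is homogeneous of degree $\beta_j$. Let $L$ be very ample on $A$. Adding to each $g_j$ general terms of lower degree, with coefficients in the appropriate powers of $L$, we obtain a covering contained in the total space of $\bigoplus L^{\alpha_j}$. It satisfies the formulae of Theorem B with $a_j=\alpha_jL$ and $b_j=\beta_jL$.
\end{exam}

\begin{exam} \label{ex.weil}
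Let $p \colon A' \to A$ be an isogeny of degree $2$ with covering involution $\iota$, and let $L$ be very ample on $A'$ with $\iota^*L \not\cong L$. Let $X_1 \to A'$ be the double cover given by a general section of $L^2$. Then $X_1 \times_{A'} \iota^*X_1$ is smooth, and descends to a covering of $A$ of degree $4$. Its bundle $\FF$ has $p_*L$ as a direct summand, and $p_*L$ is simple and semihomogeneous of rank $2$.
\end{exam}

\begin{exam}
Some lower bound on $n$ is necessary. Let $n \leq 3$ and let $\FF$ be a sufficiently ample twist of an arbitrary rank $2$ bundle. A general section of the rank $4$ bundle $S^3\FF \otimes \det \FF^{\vee}$ vanishes nowhere. By \cite{Mi85} and Bertini's theorem, it defines a smooth triple cover with Tschirnhausen bundle $\FF^{\vee}$.
\end{exam}

\subsection{Complete intersection algebras}

The fibres of a covering are spectra of finite dimensional complete intersection algebras. Let $(R, \, \mm)$ be a local algebra of this kind and put $e=\dim \mm/\mm^2$. It is defined by $e$ equations of order at least $2$ in $e$ variables, and an automorphism is determined by the images of $e$ generators of $\mm$. Hence
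\begin{equation} \label{eq.bounds}
\dim R \geq 2^e, \qquad \dim \Aut(R) \leq e(\dim R-1).
\end{equation}

Let $\Gamma$ be a reductive group acting on $R$. Choose an invariant complement $V$ to $\mm^2$ in $\mm$; if $\Gamma$ acts faithfully on $R$, it acts faithfully on $V$. Let $I$ be the kernel of $\mathrm{Sym}\, V \to R$, and let $W \subset I$ be an invariant complement to $VI$. Then $\dim V=\dim W=e$, and a basis of $W$ is a regular sequence generating $I$ at the origin. We call $(V, \, W)$ an \emph{equivariant presentation} of $R$.

The next result is due to Schulze \cite{Sch10}, who used ideas of Kempf \cite{Ke93}. We include a short proof.

\begin{prop} \label{prop.solv}
The identity component of $\Aut(R)$ is solvable.
\end{prop}
\begin{proof}
Otherwise $\mathrm{SL}_2$ acts non-trivially on $R$. An equivariant presentation gives an equivariant polynomial map $\varphi \colon V^* \to W^*$, without constant or linear terms, having an isolated zero at the origin. For a representation $M$ of $\mathrm{SL}_2$, let $M_j$ be the span of the highest weight vectors of weight at least $j$, so that $\dim M=\sum_{j \geq 0} \dim M_j$. We have $\varphi(V^*_j) \subset W^*_{2j}$, hence $\dim V^*_j \leq \dim W^*_{2j}$. Summing over $j$, we get $e \leq e-\dim W^*_1$. This is absurd, because $\dim W_1^* \geq \dim W_2^* \geq \dim V_1^*>0$.
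\end{proof}

\begin{prop} \label{prop.stratum}
Let $f \colon X \to A$ be a covering of degree $d$. Among the fibres of the sheaf of algebras $f_*\oo_X$, choose one, say $R$, for which $\dim \Aut(R)$ is maximal. Let $Z \subset A$ be the set of points with fibre isomorphic to $R$. Then
\begin{itemize}
\item[$\boldsymbol{(i)}$] $Z$ is closed, and it is locally the zero set of $c(d-1)$ functions;
\item[$\boldsymbol{(ii)}$] if $Z$ is given its reduced structure, $(f_*\oo_X)|_Z$ is associated with an $\Aut(R)$-torsor.
\end{itemize}
\end{prop}
\begin{proof}
Let $\mathfrak{B}$ be the scheme of commutative algebra structures on $\CC^d$, see \cite{Po08}. The group $\mathrm{GL}_d$ acts on it, and the orbits are the isomorphism classes. Complete intersections are unobstructed and smoothable, and the \'etale algebras form an open orbit of dimension $d^2$. So $\mathfrak{B}$ is smooth of dimension $d^2$ along the orbit $O=\mathrm{GL}_d/\Aut(R)$ of $R$. Thus, near each of its points, $O$ is defined by $\dim \Aut(R)$ equations. Applying \eqref{eq.bounds} to the local factors of $R$, we find $\dim \Aut(R) \leq c(d-1)$.

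A trivialization of $f_*\oo_X$ on an open set $U$ gives a morphism $U \to \mathfrak{B}$, and $Z \cap U$ is the preimage of $O$. It is also the preimage of $\overline{O}$, because the points of $\overline{O} \setminus O$ have stabilizers of larger dimension. This proves $(i)$. The torsor in $(ii)$ is that of the isomorphisms with $R$; locally, it is the pull-back of $\mathrm{GL}_d \to O$.
\end{proof}

\section{Subvarieties of small codimension} \label{sec.sub}

\subsection{A Lefschetz theorem}

Theorems of Barth--Lefschetz type on abelian varieties can be found in \cite{De95} and \cite{Ly93}. We need one for \'etale covers of possibly reducible subsets. As in \cite{De95} we study a difference map, but we do so using perverse sheaves. We quote two facts from \cite[Theorem 1.1 and Proposition 10.1]{KW15}, see also \cite{Sc15}. Let $P$ be a perverse sheaf on $A$.
\begin{itemize}
\item[$\boldsymbol{(P1)}$] For a general rank one local system $\Lambda$ we have $H^k(A, \, P \otimes \Lambda)=0$ for all $k \neq 0$. In particular $\chi(P) \geq 0$.
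\item[$\boldsymbol{(P2)}$] If $\chi(P)=0$, then $P[-n]$ is a local system. Here it is essential that $A$ is simple.
\end{itemize}

We say that a projective variety $Y$, possibly reducible, has \emph{depth at least $s$} if $\CC_Y \in {}^pD^{\geq s}(Y)$. This is a local condition. A smooth $n$-fold has depth at least $n$, and a closed subset of it which is locally the zero set of $\tau$ functions has depth at least $n-\tau$, see \cite[4.1.10]{BBD82}.

\begin{lem} \label{lem.diff}
For $j=1, \, 2$, let $u_j \colon Y_j \to A$ be a finite morphism, with $Y_j$ connected of depth at least $s_j$. Define $D \colon Y_1 \times Y_2 \to A$ by $D(y_1, \, y_2)=u_1(y_1)-u_2(y_2)$.
\begin{itemize}
\item[$\boldsymbol{(i)}$] $R^kD_*\CC$ is a local system for all $k<s_1+s_2-n$.
\item[$\boldsymbol{(ii)}$] If $s_1+s_2>n$ and $\pi_1(Y_1) \to \pi_1(A)$ is surjective, all fibres of $D$ are connected.
\end{itemize}
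\end{lem}
\begin{proof}
$\boldsymbol{(i)}$ Put $C=RD_*\CC$ and $s=s_1+s_2$, and let $\Lambda$ be general. Finite direct images are t-exact. So $(P1)$ and the K\"unneth formula show that
\begin{equation*}
H^*(A, \, C \otimes \Lambda)=H^*(A, \, u_{1*}\CC \otimes \Lambda) \otimes H^*(A, \, u_{2*}\CC \otimes \Lambda^{-1})
\end{equation*}
vanishes in degrees less than $s$. Again by $(P1)$, the dimension of $H^j(A, \, C \otimes \Lambda)$ is $\chi({}^pH^j(C))$. Therefore, by $(P2)$, the truncation ${}^p\tau_{<s}C$ has locally constant cohomology sheaves. The claim follows, since ${}^p\tau_{\geq s}C$ has no cohomology sheaves in degrees less than $s-n$.

$\boldsymbol{(ii)}$ The monodromy of $D_*\CC$ permutes the connected components of a fibre. So $D_*\CC$ is a sum of rank one local systems, in which $\Lambda$ occurs with multiplicity $h^0(Y_1 \times Y_2, \, D^*\Lambda^{-1})$. This number is $1$ if $\Lambda$ is trivial and $0$ otherwise.
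\end{proof}

\begin{prop} \label{prop.lef}
Let $Z \subset A$ be a closed subset which is locally the zero set of $\tau$ functions, with $2\tau<n$. Let $Z' \to Z$ be finite and \'etale, with $Z'$ connected and non-empty. Then $H^k(A, \, \QQ) \to H^k(Z', \, \QQ)$ is bijective for all $k<n-2\tau$.
\end{prop}
\begin{proof}
The image of $Z'$ contains a curve, which generates $A$. So the image of $\pi_1(Z')$ has finite index in $\pi_1(A)$, and after replacing $A$ by an \'etale cover we may assume that it is the whole group. Apply Lemma \ref{lem.diff} with $Y_1=Y_2=Z'$. Since $Z' \to A$ is unramified, the diagonal is open and closed in the connected fibre $D^{-1}(0)$, hence it is the whole fibre.

Let $p_1$ be the first projection of $Z' \times Z'$. For $k<n-2\tau$, the classes in $p_1^*H^k(Z')$ restrict isomorphically to $H^k(D^{-1}(0))$, so they trivialize the local system $R^kD_*\CC$. By the Leray--Hirsch argument, the map
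\begin{equation*}
H^*(A) \otimes H^*(Z') \lr H^*(Z' \times Z'), \qquad \alpha \otimes \beta \mapsto D^*\alpha \cdot p_1^*\beta
\end{equation*}
is bijective in degrees less than $n-2\tau$. Dividing both sides by the ideal generated by $H^{>0}(Z')$, we obtain, up to sign, the pull-back $H^*(A) \to H^*(Z')$.
\end{proof}

\subsection{A vanishing theorem}

\begin{prop} \label{prop.van}
Let $\wZ$ be smooth and projective of dimension $m \geq 2$, and let $u \colon \wZ \to A$ be generically finite onto its image. Let $0 \neq \nu \in \NS(A)$, and let $M$ be a line bundle on $\wZ$ with $c_1(M)=u^*\nu$ in $H^2(\wZ, \, \QQ)$. Then
\begin{itemize}
\item[$\boldsymbol{(i)}$] $H^k(\wZ, \, M)=0$ for $k<i(\nu)-(n-m);$
\item[$\boldsymbol{(ii)}$] $H^0(\wZ, \, \Omega^1_{\wZ} \otimes M)=0$ if $i(\nu) \geq n-m+2$.
\end{itemize}
\end{prop}
\begin{proof}
$\boldsymbol{(i)}$ Write $M^{-1}=u^*L^{-1} \otimes P$, with $L$ of class $\nu$ and $P$ numerically trivial, and put $\mathcal{G}=u_*(\omega_{\wZ} \otimes P)$. By Kawamata--Viehweg vanishing, the higher direct images of $\omega_{\wZ} \otimes P$ are zero. For the same reason, the pull-back of $\mathcal{G}$ under any isogeny, twisted by any ample line bundle, has no higher cohomology. By Hacon's criterion (\cite{Ha04}, \cite{PP11}), this implies that the Fourier--Mukai transform $\Phi$ of \cite{Mu81} satisfies
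\begin{equation} \label{eq.gv}
\dim \mathrm{Supp}\, R^q\Phi(\mathcal{G}) \leq n-q \quad \textrm{for all } q.
\end{equation}
We have $R\Phi(L)=\widehat{L}[-i(\nu)]$, with $\widehat{L}$ locally free. Since $R\Phi$ is an equivalence,
\begin{equation*}
H^l(\wZ, \, \omega_{\wZ} \otimes M^{-1})=\Ext^l(L, \, \mathcal{G})=H^{l+i(\nu)}\big(\wA, \, \widehat{L}^{\vee} \otimes R\Phi(\mathcal{G})\big).
\end{equation*}
By \eqref{eq.gv}, the last group is zero if $l+i(\nu)>n$. Now take $l=m-k$ and apply Serre duality.

$\boldsymbol{(ii)}$ We use the Bochner technique. Choose a constant K\"ahler form on $A$ with respect to which the eigenvalues of $\nu$ are $-1$ and $1/m$, and let $\omega$ be its pull-back to $\wZ$. Any subspace of dimension $m-1$ of the tangent space of $A$ meets the negative eigenspace non-trivially. So the trace of $\nu$ on such a subspace is negative.

Choose a metric on $M$ whose Chern form $\theta$ is the pull-back of the constant form $\nu$. Let $\sigma$ be a non-zero holomorphic $1$-form with values in $M$, and let $\nabla\sigma$ be its covariant exterior derivative, an $M$-valued $(2,0)$-form. Pairing by means of the metric, set $\eta=\sqrt{-1}\,\sigma \wedge \overline{\sigma}$. Then
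\begin{equation*}
\sqrt{-1}\,\partial\overline{\partial}\eta=\nabla\sigma \wedge \overline{\nabla\sigma}-2\pi\,\theta \wedge \eta,
\end{equation*}
so Stokes' theorem gives $\int \theta \wedge \eta \wedge \omega^{m-2} \geq 0$. On the other hand, at a point where $u$ is an immersion and $\sigma \neq 0$, the integrand is a positive multiple of the trace of $\nu$ on $\ker \sigma$. This is negative, a contradiction.
\end{proof}

The last lemma of this section will take the place of the ordering of $\NS(A)$, which is available only when the Picard number is one.

\begin{lem} \label{lem.order}
Let $\Sigma$ be a finite set of non-zero classes in $\NS(A)_{\QQ}$, spanning a subspace of dimension at most $c$. If $n>(c+1)k$, there is a linear form $\gamma$ on this subspace which vanishes on no element of $\Sigma$ and is positive on all its elements of index at most $k$.
\end{lem}
\begin{proof}
It is enough to show that $0$ is not in the convex hull of the elements of index at most $k$. If it were, by Carath\'eodory's theorem it would be a convex combination of at most $c+1$ of them. Each of these is positive definite on a subspace of codimension at most $k$. These subspaces have a non-zero vector in common, on which the combination is positive.
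\end{proof}

\section{A splitting criterion} \label{sec.crit}

In this section $c \geq 1$ and $\tau \geq 0$ are arbitrary integers.

\begin{theo} \label{teo.crit}
Let $E$ be a vector bundle of rank $r$ on $A$, and let $Z \subset A$ be a closed subset which is locally the zero set of $\tau$ functions. Let $Z' \to Z$ be finite and \'etale, with $Z'$ connected and non-empty. Assume that the pull-back of $E$ to $Z'$ is an iterated extension of line bundles $\ell_1, \ldots, \ell_r$, whose classes span a subspace of $H^2(Z', \, \QQ)$ of dimension at most $c$. Assume also that
\begin{equation} \label{eq.n}
n \geq (c+1)(\tau+3), \qquad n \geq r+\tau.
\end{equation}
Then $E$ has a filtration by subbundles $0=E_0 \subset E_1 \subset \cdots \subset E_s=E$ such that
\begin{itemize}
\item[$\boldsymbol{(i)}$] each $G_i=E_i/E_{i-1}$ is semihomogeneous, of some slope $w_i$ and rank $r_i;$
\item[$\boldsymbol{(ii)}$] the $w_i$, repeated $r_i$ times, pull back to the classes $c_1(\ell_1), \ldots, c_1(\ell_r);$
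\item[$\boldsymbol{(iii)}$] there is a linear form $\gamma$ on the span of the $w_i$ such that $\gamma(w_1)>\cdots>\gamma(w_s)$, and $\gamma(w_i)>0$ whenever $w_i$ is ample.
\end{itemize}
\end{theo}

The proof occupies the rest of the section.

\subsection{The filtration on a subvariety}

Since $n \geq 2\tau+6$, Proposition \ref{prop.lef} applies in degrees $2$ and $4$. So $c_1(\ell_j)$ comes from a unique class in $H^2(A, \, \QQ)$. This class is of type $(1,1)$, because the pull-back is an isomorphism of mixed Hodge structures. Let $w_1, \ldots, w_s \in \NS(A)_{\QQ}$ be the distinct classes so obtained, and let $r_i$ be their multiplicities. Injectivity in degree $4$ yields
\begin{equation} \label{eq.ch2}
\ch_2(E)=\frac{1}{2}\sum_{i=1}^s r_iw_i^2 \quad \textrm{in } H^4(A, \, \QQ).
\end{equation}

Apply Lemma \ref{lem.order}, with $k=\tau+1$, to the non-zero classes among the $w_i$ and the $w_i-w_j$. Number the $w_i$ so that $\gamma(w_1)>\cdots>\gamma(w_s)$. Then $(iii)$ holds, and
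\begin{equation} \label{eq.index}
i(w_k-w_j) \geq \tau+2 \quad \textrm{for all } j<k.
\end{equation}

Let $\wZ$ be a resolution of an irreducible component of $Z'$, let $m \geq n-\tau$ be its dimension, and let $u \colon \wZ \to A$ be the natural map. We first pull everything back by an isogeny, replacing $\wZ$ by a connected component of its pull-back, so that the $w_i$ become integral. Then we lift $u$ to the \'etale cover corresponding to the image of $\pi_1(\wZ)$. Thus we may assume that
\begin{equation} \label{eq.assume}
w_i \in \NS(A) \textrm{ for all } i, \quad \textrm{and } u \textrm{ lifts to no non-trivial \'etale cover of } A.
\end{equation}
We will return to the original abelian variety at the end of the proof.

By \eqref{eq.index} and Proposition \ref{prop.van}, a line bundle $M$ of class $u^*(w_k-w_j)$ with $j<k$ satisfies
\begin{equation} \label{eq.three}
H^0(M)=H^1(M)=H^0(\Omega^1_{\wZ} \otimes M)=0.
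\end{equation}
The vanishing of $H^1$ allows us to interchange two consecutive line bundles in the given filtration of $u^*E$ whenever they are in the wrong order. So we find subbundles
\begin{equation*}
0=S_0 \subset S_1 \subset \cdots \subset S_s=u^*E
\end{equation*}
such that $S_i/S_{i-1}$ is an iterated extension of $r_i$ line bundles of class $u^*w_i$.

\subsection{Extension to an open set}

We now move $\wZ$ by translations. The argument is modelled on the standard proof of the Grauert--M\"ulich theorem, see \cite[Section 3.1]{HL10}.

\begin{prop} \label{prop.extend}
For each $i$ there is a subbundle of $E$, defined on a Zariski open neighbourhood of $u(\wZ)$, whose pull-back under $u$ is $S_i$.
\end{prop}
\begin{proof}
Let $0<i<s$, and put $S=S_i$ and $Q=u^*E/S$. Consider the family of bundles $(u+a)^*E$ on $\wZ$, parametrized by $a \in A$. By \eqref{eq.three} we have $\Hom(S, \, Q)=\Ext^1(S, \, Q)=0$. Hence the relative Quot scheme is \'etale over $A$ at the point $b_0$ given by $Q$, see \cite[Proposition 2.2.7]{HL10}. So there are an irreducible variety $B \ni b_0$, an \'etale map $\beta \colon B \to A$ with $\beta(b_0)=0$, and a family of subbundles $S_b \subset (u+\beta(b))^*E$ with $S_{b_0}=S$. Call $Q_b$ the quotients. By \eqref{eq.three} and semicontinuity, after shrinking $B$ we have
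\begin{equation} \label{eq.gm}
H^0\big(\wZ, \, \Omega^1_{\wZ} \otimes S_b^{\vee} \otimes Q_b\big)=0 \quad \textrm{for all } b \in B.
\end{equation}

The morphism $\sigma \colon \wZ \times B \to A$ given by $\sigma(z, \, b)=u(z)+\beta(b)$ is smooth, and its relative tangent bundle is isomorphic to the pull-back of $T_{\wZ}$. The family $S_b$ defines a lift $\psi$ of $\sigma$ to the Grassmann bundle of $E$. The differential of $\psi$ along the fibres of $\sigma$, restricted to $\wZ \times \{b\}$, is an element of the group in \eqref{eq.gm}. So it vanishes, and $\psi$ has rank $n$. Let $Y$ be a resolution of the closure of the image of $\psi$. The projection $g \colon Y \to A$ is surjective and generically finite.

We claim that $Y$ is not of general type. Let $A^{\circ} \subset A$ be an open set, with complement of codimension at least $2$, over which $g$ is finite. Since $\wZ \times B$ is normal, $\psi$ induces a morphism $\tilde{\psi} \colon \sigma^{-1}(A^{\circ}) \to Y$. Its image avoids the ramification divisor of $g$, because $\sigma=g \circ \tilde{\psi}$ is smooth. Fix a curve $C \subset \wZ$ not contracted by $u$. For general $b$, we have $\sigma(C \times \{b\}) \subset A^{\circ}$. The complete curves $\tilde{\psi}(C \times \{b\})$ sweep out a dense subset of $Y$, and they avoid the ramification divisor, which is a canonical divisor of $Y$. So $K_Y$ is not big, as claimed.

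By Theorem \ref{teo.kawamata}, $g$ is birationally equivalent to an \'etale covering $A_1 \to A$. The induced rational map $\wZ \times B \dashrightarrow A_1$ is a morphism, and its restriction to $\wZ \times \{b_0\}$ lifts $u$. By \eqref{eq.assume}, $g$ is birational. Therefore $\psi$ is the composition of $\sigma$ with a rational section of the Grassmann bundle. As $\sigma$ is smooth and $\psi$ is regular, this section is regular on the image of $\sigma$, which is an open neighbourhood of $u(\wZ)$.
\end{proof}

Let $E_i \subset E$ be the saturated subsheaf extending the subbundle given by Proposition \ref{prop.extend}. We have $E_i \subset E_{i+1}$. Indeed, by \eqref{eq.three} and semicontinuity, the map $E_i \to E/E_{i+1}$ vanishes along $u(\wZ)+a$ for all $a$ near $0$, and these sets cover an open subset of $A$.

Let $T \subset A$ be the closed set where some $E_i$ is not a subbundle. It does not meet $u(\wZ)$, so
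\begin{equation} \label{eq.T}
T=\emptyset \quad \textrm{or} \quad \dim T<n-m \leq \tau.
\end{equation}

\subsection{End of the proof}

Set $G_i=(E_i/E_{i-1})^{\vee\vee}$.

\begin{lem} \label{lem.pieces}
$G_i$ is an iterated extension of line bundles of class $w_i$.
\end{lem}
\begin{proof}
First, $u^*$ is injective on $\NS(A)$. In fact, suppose $\nu \neq 0$ and $u^*\nu=0$. Up to sign we have $i(\nu) \geq n/2>n-m$, so Proposition \ref{prop.van} gives $H^0(\oo_{\wZ})=0$, which is absurd. Since $u^*G_i=S_i/S_{i-1}$, it follows that $c_1(G_i)=r_iw_i$.

Let $C \subset \wZ$ be a smooth curve not contracted by $u$. Its image generates $A$, so it induces a polarization on $\wA$. The class $u_*[C]$ is a positive multiple of $H^{n-1}$, where $H$ is the dual polarization, see \cite[Section 14.4]{BL04}. The pull-back of $G_i$ to $C$ is an iterated extension of line bundles of the same degree, hence it is semistable. So is the pull-back to a general translate of $C$. Since a general translate avoids any given subset of codimension $2$, the sheaf $G_i$ is slope $H$-semistable.

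Bogomolov's inequality now gives
\begin{equation*}
\Big(\frac{1}{2}r_iw_i^2-\ch_2(G_i)\Big)H^{n-2} \geq 0 \quad \textrm{for all } i.
\end{equation*}
By \eqref{eq.T}, $T$ has codimension at least $3$, so $\sum \ch_2(G_i)=\ch_2(E)$. Then \eqref{eq.ch2} shows that all these inequalities are equalities. We conclude by applying Theorem \ref{teo.simpson} to the twist of $G_i$ by a line bundle of class $-w_i$.
\end{proof}

The sheaf $E_1$ is reflexive, so $E_1=G_1$ is locally free. The locus where $E_1 \to E$ drops rank is determinantal, so it is either empty or of dimension at least $n-r \geq \tau$. As it is contained in $T$, it is empty by \eqref{eq.T}. Thus $E_1$ is a subbundle. Repeating the argument with $E/E_1$, and so on, we see that all the $E_i$ are subbundles and that $G_i=E_i/E_{i-1}$.

It remains to undo the isogeny. Let $x$ be a point of its kernel, and let $t_x$ be the corresponding translation. By \eqref{eq.index} and Lemma \ref{lem.pieces} we have $\Hom(t_x^*E_i, \, E/E_i)=0$. So the subbundles $E_i$ are invariant, and they descend to the original abelian variety. The quotients of the descended filtration are semihomogeneous by Lemma \ref{lem.pieces}. This proves Theorem \ref{teo.crit}.

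\section{The structure of the Tschirnhausen bundle} \label{sec.main}

From now on $f \colon X \to A$ is a genuinely ramified covering of degree $d \geq 2$. We set $c=\lfloor \log_2 d \rfloor$ and $\tau=c(d-1)$, and we assume $n \geq N(d)=(c+1)(\tau+3)$.

Let $R$ and $Z$ be as in Proposition \ref{prop.stratum}, and let $\Gamma$ be the identity component of $\Aut(R)$. Divide the $\Aut(R)$-torsor on $Z$ by $\Gamma$, and let $Z'$ be a connected component of the quotient. Then $Z' \to Z$ is finite and \'etale, and the pull-back of $f_*\oo_X$ to $Z'$ is the bundle of algebras associated with a $\Gamma$-torsor.

\begin{lem} \label{lem.local}
The algebra $R$ is local.
\end{lem}
\begin{proof}
The connected group $\Gamma$ fixes the idempotents of $R$. So, if $R$ were not local, $X \times_A Z'$ would be disconnected. But this space is a fibre of the difference map $X \times Z' \to A$, which is connected by Lemma \ref{lem.diff}.
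\end{proof}

Let $\mm$ be the maximal ideal of $R$, and put $e=\dim \mm/\mm^2$. By \eqref{eq.bounds} we have $e \leq c$. The ideal $\mm$ is the kernel of the trace of $R$, so the pull-back of $\EE$ to $Z'$ is associated with the $\Gamma$-module $\mm$.

\begin{theo} \label{teo.main}
The bundle $\FF$ has a filtration satisfying the conclusions of Theorem \emph{\ref{teo.crit}}. If $A$ has no line bundle of index one, then $\FF=G_1 \oplus \cdots \oplus G_s$ and all the $G_i$ are ample.
\end{theo}
\begin{proof}
By Proposition \ref{prop.solv}, the connected group $\Gamma$ is solvable. By the Lie--Kolchin theorem it preserves a complete flag in $\mm^*$. So the pull-back of $\FF$ to $Z'$ is an iterated extension of line bundles associated with characters of $\Gamma$.

The character group of $\Gamma$ is that of a maximal torus. This torus acts faithfully on $\mm/\mm^2$, so its rank is at most $c$. Hence the classes of our line bundles span a space of dimension at most $c$. The inequalities \eqref{eq.n} hold, because $\FF$ has rank $d-1 \leq \tau$. Therefore Theorem \ref{teo.crit} applies.

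Assume now that there are no line bundles of index one. After an isogeny, $G_j^{\vee} \otimes G_i$ becomes an iterated extension of line bundles of class $w_i-w_j$. So $\Ext^1(G_j, \, G_i)=0$ for $i \neq j$, and the filtration splits. The summands are ample by Theorem \ref{teo.debarre}.
\end{proof}

This proves Theorem A.

\section{The invariants of the covering} \label{sec.inv}

We keep the notation of Section \ref{sec.main}. For a character $\xi$ of $\Gamma$, let $w(\xi) \in \NS(A)_{\QQ}$ be the class whose pull-back to $Z'$ is the first Chern class of the line bundle associated with $\xi^{-1}$. The slopes $w_i$, repeated $r_i$ times, are the classes $w(\xi)$, where $\xi$ runs over the weights of a maximal torus on $\mm$.

The last quotient $G_s$ of $\FF$ is ample by Theorem \ref{teo.debarre}. So $w_s$ is ample, and part $(iii)$ of Theorem \ref{teo.crit} gives
\begin{equation} \label{eq.pos}
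\gamma(w_1)>\cdots>\gamma(w_s)>0.
\end{equation}

Let $(V, \, W)$ be a presentation of $R$ which is equivariant for the maximal torus. Let $a_1, \ldots, a_e$ and $b_1, \ldots, b_e$ be the images under $w$ of the weights of $V$ and of $W$, respectively. Put $\kappa=\sum b_j-\sum a_j$.

\begin{theo} \label{teo.inv}
The classes $a_j$ and $b_j$ are non-zero, and the following holds.
\begin{itemize}
\item[$\boldsymbol{(i)}$] $\big(1+\sum r_i\,t^{w_i}\big)\prod(1-t^{a_j})=\prod(1-t^{b_j})$.
\item[$\boldsymbol{(ii)}$] $G_1$ is a line bundle of class $\kappa$, and $\omega_X \cong f^*G_1$.
\item[$\boldsymbol{(iii)}$] If $e=1$, then $L=G_s$ is an ample line bundle, and $X$ is a hypersurface $z^d+s_2z^{d-2}+\cdots+s_d=0$ in its total space.
\end{itemize}
\end{theo}
\begin{proof}
$\boldsymbol{(i)}$ We compute the groups $\mathrm{Tor}_k(R, \, \CC)$, over the localization of $\mathrm{Sym}\, V$ at the origin, in two ways. The Koszul resolution of $R$ shows that they are equal to $\bigwedge^k W$. The Koszul resolution of $\CC$ shows that they are the homology of the complex $R \otimes \bigwedge^{\bullet} V$. Taking alternating sums of characters and applying $w$, we obtain $(i)$.

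The $a_j$ are among the $w_i$, so they are non-zero by \eqref{eq.pos}. The group ring of $\NS(A)_{\QQ}$ is a domain, so the left-hand side of $(i)$ is non-zero. Hence the $b_j$ are non-zero too.

$\boldsymbol{(ii)}$ Taking $k=e$ above, we find $\soc(R) \otimes \bigwedge^e V=\bigwedge^e W$. So the weight of the socle is sent to $\kappa$. As $R$ is Gorenstein, multiplication induces a perfect equivariant pairing on $\mm/\soc(R)$ with values in the socle. Therefore the classes coming from $\mm/\soc(R)$ are symmetric under $w \mapsto \kappa-w$. By \eqref{eq.pos}, each of them satisfies $\gamma(w)<\gamma(\kappa)$. It follows that $w_1=\kappa$ and $r_1=1$. The same symmetry gives
\begin{equation*}
2c_1(\FF)=2\kappa+(d-2)\kappa=d\kappa.
\end{equation*}
The inclusion $G_1 \subset \FF \subset f_*\omega_X$ corresponds to a non-zero map $f^*G_1 \to \omega_X$. Let $\Delta$ be its divisor of zeros. The norm of $\omega_X$ is $(\det \FF)^2$, so the class of $f_*\Delta$ is $2c_1(\FF)-d\kappa=0$. Since $\Delta$ is effective and $f$ is finite, $\Delta=0$.

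$\boldsymbol{(iii)}$ Here $R=\CC[x]/(x^d)$, so the slopes are $a_1, \, 2a_1, \ldots, (d-1)a_1$, each with multiplicity one. By \eqref{eq.pos}, $L=G_s$ is a line bundle of class $a_1$, and it is ample. The inclusion $L^{-1} \subset \EE$ gives, by multiplication, a map
\begin{equation*}
\mu \colon \oo_A \oplus L^{-1} \oplus \cdots \oplus L^{-(d-1)} \lr f_*\oo_X.
\end{equation*}
Take a smooth projective curve with a non-constant map to $Z'$. On this curve, the bundle associated with $\mm^2$ is an iterated extension of line bundles of degrees $-k\deg L$ with $k \geq 2$. So it does not contain $L^{-1}$. Hence, at a general point of the curve, $L^{-1}$ generates the fibre of $f_*\oo_X$ as an algebra.

Thus $\det \mu$ is a non-zero section of a numerically trivial line bundle, and $\mu$ is an isomorphism. This means that $X$ is defined in the total space of $L$ by a monic equation of degree $d$. The coefficient of $z^{d-1}$ vanishes because $\EE$ is the kernel of the trace.
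\end{proof}

If $df$ has corank at most one everywhere, then $e=1$. For $d \leq 3$ this condition always holds, by \eqref{eq.bounds}. So Theorem B is proven.

We end with a numerical consequence. Double covers with $\chi(\omega_X)=1$ exist in every dimension, but in higher degree the Euler characteristic is forced to be exponentially large.

\begin{cor}
Assume in addition that $d \geq 3$ and that $A$ has no line bundle of index one. Then
\begin{equation*}
\chi(X, \, \omega_X) \geq \frac{2^n}{d-1}.
\end{equation*}
\end{cor}
\begin{proof}
By Theorem \ref{teo.main}, all the $w_i$ are ample. So $\chi(G_i)=r_iw_i^n/n!$ is a positive integer, and $w_i^n \geq n!/(d-1)$. Since $d \geq 3$, we have $\mm \neq \soc(R)$, hence $\kappa=w_i+w_j$ for some $i$ and $j$. Minkowski's determinant inequality yields $\kappa^n \geq 2^n\,n!/(d-1)$. Finally, $\chi(\omega_X)=\sum \chi(G_i) \geq \chi(G_1)=\kappa^n/n!$.
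\end{proof}

\end{document}
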